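\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Heis}{{\mathbf{H}^{n}}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ci}{\mathcal I}
\newcommand{\cx}{\mathcal X}
\newcommand{\cp}{\mathcal P}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[A short proof for PAM on Heisenberg groups]{Parabolic Anderson model on Heisenberg groups:\\ a short proof of well-posedness}
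\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudoin, Ouyang, Tindel and Wang showed that the equation $\partial_t u=\frac12\Delta u+u\dot W_\alpha$ on the Heisenberg group $\Heis$ has a unique solution when $\frac n2<\alpha<\frac n2+1$ and $\alpha\neq\frac{n+1}2$. We give a short proof of this theorem, of its converse for stationary noise, and of the accompanying second moment bounds. The noise is compared with a deterministic potential, after which one contraction handles distribution-valued and function-valued noises alike. The construction needs no Fourier analysis, no estimate of chaos kernels and no approximation of the noise.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On $\R^d$, the parabolic Anderson model with a noise that is white in time can be solved under an integrability condition on the spatial covariance \cite{Da}. Its moments are commonly reached through chaos expansions and Feynman-Kac formulas \cite{HHNT,HN}. Much of this theory has been carried over to curved and fractal spaces, see \cite{Ti}. Heisenberg groups were treated by Baudoin, Ouyang, Tindel and Wang \cite{BOTW}, and this note gives a short proof of their result.

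Let $\Delta$ be the sub-Laplacian of $\Heis$ and let $u_0$ be a bounded Borel function. The equation is
\begin{equation}\label{eq:pam}
\partial_t u=\tfrac12\Delta u+u\,\dot W_\alpha,\qquad u(0,\cdot)=u_0 ,
\end{equation}
where $\dot W_\alpha$ is obtained by applying $(-\Delta)^{-\alpha}$, $\alpha>0$, to a space-time white noise. We call this the \emph{stationary} noise. Its spatial Hurst index is
\[
H=2\alpha-(n+1).
\]
For $0<H<1$ one can subtract the value at the origin and get a function of the space variable, which we call the \emph{pinned} noise. The following statements are proved below.

\begin{enumerate}[wide, labelindent=0pt, label=\textbf{(\roman*)}]
\setlength\itemsep{.05in}
\item Equation \eqref{eq:pam} has a unique It\^o solution for the stationary noise with $\frac n2<\alpha<\frac{n+1}2$, and for the pinned noise with $\frac{n+1}2<\alpha<\frac n2+1$. The two ranges together read $0<|H|<1$ (Theorem \ref{thm:main}).

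\item For the stationary noise and any other $\alpha>0$ there is no solution, unless $u_0=0$ almost everywhere (Theorem \ref{thm:necessary}).

\item If $-1<H<0$ and $\inf u_0>0$, the second moment of $u(t,x)$ lies between two increasing exponentials in $t$. If $0<H<1$, it is at most $\exp(Ct^{(1+H)/(1-H)})$ for large $t$ (Theorem \ref{thm:moments}).
\end{enumerate}

\noindent
These statements contain Theorems 4.6, 4.12, 4.17, 4.18 and Proposition 4.13 of \cite{BOTW}, in the numbering of the arXiv version. Item (ii) is stated there for $|u_0|$ bounded away from zero.

The proof of (i) rests on one observation. As far as upper bounds on second moments go, the noise costs no more than a deterministic potential. Namely, if $\ci v$ denotes the stochastic convolution of a field $v$ and $P_r$ is the heat semigroup, then
\begin{equation}\label{eq:idea}
\bE\big[\ci v(t,x)^2\big]\le\int_0^tP_r\Big(V_r\;\bE\big[v(t-r,\cdot)^2\big]\Big)(x)\,dr,
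\qquad
V_r(y)=\begin{cases}A\,r^{H},&H<0,\\ A\,|y|^{2H},&H>0.\end{cases}
\end{equation}
The condition $H>-1$ says that the first potential is integrable in time, and $H<1$ says that the second one is subquadratic. In either case one can write down a supersolution $w$, and $\ci$ is a contraction for the weight $w$. This gives existence, continuity in $L^2$ and both upper bounds in (iii).

Let us compare this with earlier proofs. For the stationary noise, \cite{BOTW} either invokes a general theorem of Peszat and Tindel \cite{PT} or bounds each chaos with the group Fourier transform, which also gives necessity. The lower moment bound comes from a Feynman-Kac formula and a small ball estimate. The pinned noise is treated separately, by means of a reverse Poincar\'e inequality, a mollification of the noise, a Feynman-Kac formula for the moments and Laplace's method.

Heat kernel estimates have since replaced Fourier analysis in \cite{BCHOTW,BCO} and in the work of Baudoin, Chen, Chen and Kj{\ae}rsgaard \cite{BCCK}, which is the closest to ours. It includes $\Heis$ with $-1<H<0$, and it goes much further on Lyapunov exponents. Its solution is built by estimating a chaos expansion, and its lower bounds use a Gaussian exponential test together with estimates on the killed heat kernel. Its main theorems cover neither the pinned noise nor (ii). For existence with $-1<H<0$, our gain over \cite{BCCK} is that the single integral \eqref{eq:idea} replaces the multiple ones. The larger gain is that the same argument covers the pinned noise, while (ii) and the lower bound each take one short computation with the free heat kernel.

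Several ingredients are borrowed. Lemma \ref{lem:stationary} is a one-kernel form of a computation in \cite[Section 2.2]{BCCK}, and Proposition \ref{prop:potential} is an instance of Schur's test. Exponential weights in time are used in \cite{FK,BCO}. The Jensen step in Lemma \ref{lem:weight} is taken from \cite{BOTW}, and uniqueness by chaos projection is standard \cite{HN}. Lower bounds obtained by localizing It\^o's isometry appear in \cite{FLO}.

Section \ref{sec:prelim} lists the classical facts about $\Heis$ that we use. Section \ref{sec:noise} defines the two noises and compares them with potentials. The three theorems are proved in Section \ref{sec:solution}.

\begin{notation}
The positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $n$ and $\alpha$. Integrals without limits in a space variable are over $\Heis$. We write $\bE$ for expectation over the noise and $\E$ for expectation over Brownian motion.
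\end{notation}

\section{Preliminaries}\label{sec:prelim}

The material of this section can be found in \cite{Fo} and \cite[Chapter IV]{VSC}.

\subsection{The Heisenberg group}
The group $\Heis$ is $\R^n\times\R^n\times\R$ with the product
\[
(a,b,c)(a',b',c')=\big(a+a',\,b+b',\,c+c'+2(a'\cdot b-a\cdot b')\big).
\]
Its identity is $e=0$, the inverse of $x$ is $-x$, and Lebesgue measure is a Haar measure. The sub-Laplacian and the dilations are
\[
\Delta=\sum_{i=1}^n(\partial_{a_i}+2b_i\partial_c)^2+(\partial_{b_i}-2a_i\partial_c)^2,
\qquad \delta_\lambda(a,b,c)=(\lambda a,\lambda b,\lambda^2c).
\]
Let $|x|$ be the Carnot-Carath\'eodory distance from $e$ to $x$. It satisfies $|x^{-1}|=|x|$, $|xy|\le|x|+|y|$ and $|\delta_\lambda x|=\lambda|x|$. For $|x|\le1$ the Euclidean norm of $x$ is at most $C|x|$. A ball $\{y:|x^{-1}y|\le R\}$ has volume $cR^{2n+2}$.

\subsection{Heat kernel and Brownian motion}
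The semigroup $P_t=\exp(t\Delta/2)$ consists of nonnegative self-adjoint operators on $L^2(\Heis)$. Its kernel is $p_t(x,y)=p_t(x^{-1}y)$, where $p_1$ is a smooth even probability density on $\R^{2n+1}$ and
\begin{equation}\label{eq:heat}
p_t(x)=t^{-(n+1)}p_1(\delta_{1/\sqrt t}\,x),
\qquad
c\exp(-C|x|^2)\le p_1(x)\le C\exp(-c|x|^2).
\end{equation}
In particular $p_t\le Ct^{-(n+1)}$.

Let $B$ be Brownian motion on $\Heis$ started at $e$, so that $xB$ is a continuous Markov process with semigroup $P_t$. By \eqref{eq:heat} there is $\varepsilon>0$ such that
\begin{equation}\label{eq:gauss}
\E\exp\big(\varepsilon|B_s|^2/t\big)\le C,\qquad 0<s\le t.
\end{equation}

\section{The fractional noise}\label{sec:noise}

For $\beta>0$ set
\[
G_\beta(x,y)=c_\beta\int_0^\infty r^{\beta-1}p_r(x,y)\,dr,\qquad c_\beta=\frac{2^{-\beta}}{\Gamma(\beta)}.
\]
When $\beta<n+1$, this is finite off the diagonal and is the kernel of $(-\Delta)^{-\beta}$. The value of $c_\beta$ plays no role below.

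Both noises are isonormal Gaussian families $W$ over a Hilbert space $\mathcal H$ of the form $L^2(\R_+;\mathcal V)$. In the ranges where we solve the equation, their covariance can be written as
\begin{equation}\label{eq:cov}
\bE\big[W(\varphi)W(\psi)\big]=\int_0^\infty\!\!\iint\Lambda(y,z)\,\varphi(s,y)\,\psi(s,z)\,dy\,dz\,ds .
\end{equation}

\subsection{The stationary noise}
For any $\alpha>0$ and $\varphi\in L^2(\Heis)$, the spectral theorem gives
\begin{equation}\label{eq:norm}
\|\varphi\|_\alpha^2:=\|(-\Delta)^{-\alpha}\varphi\|_{L^2}^2=c_{2\alpha}\int_0^\infty r^{2\alpha-1}\langle\varphi,P_r\varphi\rangle\,dr\in[0,\infty].
\end{equation}
The stationary noise corresponds to the completion $\mathcal V$ of the functions for which this norm is finite. If $H<0$, Fubini's theorem gives \eqref{eq:cov} with $\Lambda=G_{2\alpha}$.

\begin{lemma}\label{lem:stationary}
Let $H<0$. There is a constant $A$ such that, for all $r>0$ and $x,y\in\Heis$,
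\[
\int G_{2\alpha}(y,z)\,p_r(x,z)\,dz\le A\,r^H .
\]
\end{lemma}

\begin{proof}
By the semigroup property, the left side equals
\[
c_{2\alpha}\int_0^\infty\tau^{2\alpha-1}p_{\tau+r}(x,y)\,d\tau
\le C\int_0^\infty\frac{\tau^{2\alpha-1}\,d\tau}{(\tau+r)^{n+1}}=A\,r^H .
\]
The last integral converges because $0<2\alpha<n+1$.
\end{proof}

\subsection{The pinned noise}
Let $0<H<1$ and put $g_x=G_\alpha(x,\cdot)-G_\alpha(e,\cdot)$. The pinned noise is the time derivative of the field $\xi(\1_{[0,t]}\otimes g_x)$, where $\xi$ is a space-time white noise. Its covariance is \eqref{eq:cov} with $\Lambda(y,z)=\langle g_y,g_z\rangle_{L^2}$. The next lemma shows that this definition makes sense.

\begin{lemma}\label{lem:pinned}
Let $0<H<1$. There is a constant $A$ such that $\|g_x\|_{L^2}^2\le A|x|^{2H}$ for all $x$.
\end{lemma}

\begin{proof}
Since $p_1$ is smooth and even, its Euclidean gradient vanishes at $e$. Hence $p_1(e)-p_1(y)\le C\min(1,|y|^2)$. By the semigroup property and scaling,
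\[
\|p_r(x,\cdot)-p_r(e,\cdot)\|_{L^2}^2=2\big(p_{2r}(e)-p_{2r}(x)\big)\le Cr^{-(n+1)}\min\big(1,|x|^2/r\big).
\]
Minkowski's inequality now gives
\[
\|g_x\|_{L^2}\le C\int_0^\infty r^{H/2-1}\min\big(1,|x|/\sqrt r\big)\,dr=C\Big(\frac2H+\frac2{1-H}\Big)|x|^H.\qedhere
\]
\end{proof}

\subsection{Comparison with a potential}
From now on, an assumption $-1<H<0$ refers to the stationary noise and an assumption $0<H<1$ to the pinned noise. Define
\[
\begin{array}{lll}
\bar\Lambda(y,z)=G_{2\alpha}(y,z),& V_r(y)=A\,r^H,&\text{if }-1<H<0,\\[3pt]
\bar\Lambda(y,z)=A|y|^H|z|^H,\quad& V_r(y)=A|y|^{2H},\quad&\text{if }0<H<1.
\end{array}
\]
In both cases $\bar\Lambda$ is symmetric and positive semidefinite, and $|\Lambda|\le\bar\Lambda$.

\begin{proposition}\label{prop:potential}
Let $0<|H|<1$. If $\varphi,v$ are Borel functions on $\Heis$ and $0\le\varphi\le p_r(x,\cdot)$, then
\[
\iint\bar\Lambda(y,z)\,\varphi(y)\varphi(z)\,|v(y)v(z)|\,dy\,dz\le\int\varphi(y)\,V_r(y)\,v(y)^2\,dy .
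\]
\end{proposition}

\begin{proof}
If $H<0$, bound $|v(y)v(z)|$ by $\frac12(v(y)^2+v(z)^2)$. By symmetry we may replace this by $v(y)^2$, and then integrate in $z$ with Lemma \ref{lem:stationary}. If $H>0$, the left side is $A\big(\int\varphi(y)|y|^H|v(y)|\,dy\big)^2$. Apply the Cauchy-Schwarz inequality and $\int\varphi\le1$.
\end{proof}

\section{Existence and uniqueness of the solution}\label{sec:solution}

\subsection{Stochastic integrals and solutions}
We work with the $\sigma$-field and the augmented filtration generated by $W$, and we use two standard constructions.

\begin{enumerate}[wide, labelindent=0pt, label=\textnormal{(\arabic*)}]
\setlength\itemsep{.05in}
\item \emph{The It\^o integral} \cite{Wa,Da}. Let $\cp_2$ be the class of predictable fields $X$ such that
\[
\|X\|_{\cp_2}^2:=\bE\int_0^\infty\!\!\iint\bar\Lambda(y,z)\,|X(s,y)X(s,z)|\,dy\,dz\,ds<\infty .
\]
The integral $\int X\,dW$ is defined and linear on $\cp_2$, and
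\begin{equation}\label{eq:isometry}
\bE\Big[\int X\,dW\int Y\,dW\Big]=\int_0^\infty\!\!\iint\Lambda(y,z)\,\bE\big[X(s,y)Y(s,z)\big]\,dy\,dz\,ds .
\end{equation}
In particular $\bE[(\int X\,dW)^2]\le\|X\|_{\cp_2}^2$. An adapted field that is continuous in $L^2(\Omega)$ has a predictable modification, which we always choose.

\item \emph{The Skorohod integral} \cite[Sections 1.1 and 1.3]{Nu}. Let $\pi_k$ be the orthogonal projection on the $k$-th Wiener chaos, so that $\pi_0=\bE$ and $\sum_{k\ge0}\pi_k$ is the identity of $L^2(\Omega)$. The Skorohod integral extends the It\^o integral, and we use the same symbol for both. It is defined chaos by chaos. If $X$ is Skorohod integrable, then $\bE X\in\mathcal H$, every $\pi_kX$ is integrable, and
\begin{equation}\label{eq:shift}
\pi_0\int X\,dW=0,\qquad\pi_{k+1}\int X\,dW=\int\pi_kX\,dW .
\end{equation}
\end{enumerate}

For $t\ge0$ and $x\in\Heis$ set
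\[
J(t,x)=P_tu_0(x),\qquad f_{t,x}(s,y)=\1_{\{0<s<t\}}\,p_{t-s}(x,y),\qquad \ci v(t,x)=\int f_{t,x}\,v\,dW .
\]
The function $J$ is bounded by $\|u_0\|_\infty$. By Scheff\'e's lemma it is continuous for $t>0$.

\begin{definition}\label{def:solution}
A \emph{Skorohod solution} of \eqref{eq:pam} is a jointly measurable field $u$ such that, for every $(t,x)$, we have $u(t,x)\in L^2(\Omega)$, the field $f_{t,x}u$ is Skorohod integrable, and
\[
u(t,x)=J(t,x)+\ci u(t,x)\quad\text{a.s.}
\]
It is an \emph{It\^o solution} if moreover $u$ is adapted, each $f_{t,x}u$ belongs to $\cp_2$, and $\ci u$ is continuous from $[0,\infty)\times\Heis$ to $L^2(\Omega)$.
\end{definition}

Both notions are used in \cite{BOTW}. We prove existence in the narrower class, and uniqueness and non-existence in the wider one.

\subsection{Existence and uniqueness through a contraction}
We first find a supersolution for the right side of \eqref{eq:idea}.

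\begin{lemma}\label{lem:weight}
Let $0<|H|<1$. There is a Borel function $w\ge1$ on $[0,\infty)\times\Heis$ such that
\begin{equation}\label{eq:super}
\int_0^tP_r\big(V_r\,w(t-r,\cdot)\big)(x)\,dr\le\tfrac14\,w(t,x)
\end{equation}
and, with $\rho=\frac{1+H}{1-H}$,
\begin{equation}\label{eq:growth}
w(t,x)\le\begin{cases}\exp(Ct),&H<0,\\ C\exp\big(Ct|x|^{2H}+Ct^{\rho}\big),&H>0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
If $H<0$, take $w(t,x)=\exp(\lambda t)$. The left side of \eqref{eq:super} is at most $A\,\Gamma(1+H)\lambda^{-(1+H)}w(t,x)$, so any large $\lambda$ will do.

If $H>0$, the potential $V=V_r$ does not depend on $r$, and we take
\[
w(t,x)=\E\exp\Big(4\int_0^tV(xB_s)\,ds\Big).
\]
Apply the identity $\exp(\int_0^tU)=1+\int_0^tU(r)\exp(\int_r^tU)\,dr$ to $U(s)=4V(xB_s)$. The Markov property at time $r$ gives
\[
w(t,x)=1+4\int_0^tP_r\big(Vw(t-r,\cdot)\big)(x)\,dr,
\]
which implies \eqref{eq:super}. Next, since $H<1$, the triangle inequality and Young's inequality give, for $t>0$,
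\[
4V(xB_s)\le8A|x|^{2H}+8A|B_s|^{2H}\le8A|x|^{2H}+C\,t^{\frac{2H}{1-H}}+\frac{\varepsilon|B_s|^2}{t^2}.
\]
Integrate over $[0,t]$ and use Jensen's inequality for the probability measure $ds/t$. We get
\[
w(t,x)\le\exp\big(8At|x|^{2H}+Ct^\rho\big)\,\frac1t\int_0^t\E\exp\big(\varepsilon|B_s|^2/t\big)\,ds ,
\]
and \eqref{eq:growth} follows from \eqref{eq:gauss}.
\end{proof}

We can now solve the equation in both ranges at once.

\begin{theorem}\label{thm:main}
Let $W$ be the stationary noise with $\frac n2<\alpha<\frac{n+1}2$, or the pinned noise with $\frac{n+1}2<\alpha<\frac n2+1$. For every bounded $u_0$, equation \eqref{eq:pam} has an It\^o solution $u$, and
\begin{equation}\label{eq:upper}
\bE\big[u(t,x)^2\big]\le4\|u_0\|_\infty^2\,w(t,x).
\end{equation}
Every Skorohod solution is a modification of $u$.
\end{theorem}

\begin{proof}
Let $\cx$ be the space of adapted fields $v$ on $(0,\infty)\times\Heis$ that are continuous in $L^2(\Omega)$ and satisfy
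\[
\|v\|_{\cx}^2:=\sup_{t,x}\frac{\bE[v(t,x)^2]}{w(t,x)}<\infty ,
\]
modifications being identified. This is a Banach space because $w$ is locally bounded. Also $\|J\|_\cx\le\|u_0\|_\infty$.

\smallskip
\noindent\textit{Step 1: The contraction estimate.}
Let $\|v\|_\cx\le1$ and let $\varphi$ be a Borel function with $0\le\varphi\le f_{t,x}$. Apply Proposition \ref{prop:potential} for each fixed $s$ and $\omega$, then integrate. This gives
\begin{equation}\label{eq:basic}
\|\varphi v\|_{\cp_2}^2\le\int_0^t\!\!\int\varphi(s,y)\,V_{t-s}(y)\,w(s,y)\,dy\,ds .
\end{equation}
For $\varphi=f_{t,x}$ the right side is at most $\frac14w(t,x)$, by \eqref{eq:super}. Thus $f_{t,x}v\in\cp_2$, the field $\ci v$ is adapted, and $\bE[\ci v(t,x)^2]\le\frac14w(t,x)$.

\smallskip
\noindent\textit{Step 2: Continuity.}
Let $(t,x)$ and $(t',x')$ range over a compact set $K\subset[0,\infty)\times\Heis$, and write $f=f_{t,x}$, $f'=f_{t',x'}$. Fix $\theta>1$ with $\theta H>-1$. Then
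\[
M:=\sup_{(t,x)\in K}\int_0^t\!\!\int f_{t,x}(s,y)\,\big(V_{t-s}(y)w(s,y)\big)^\theta\,dy\,ds<\infty .
\]
Indeed, for $H<0$ this is the local integrability of $r^{\theta H}$. For $H>0$ we have $(Vw)^\theta\le C_K\exp(C_K|y|^{2H})$ by \eqref{eq:growth}, and \eqref{eq:gauss} applies since $2H<2$.

Take $\varphi=(f-f')_+\le f$ in \eqref{eq:basic}. H\"older's inequality for the measure $\varphi\,dy\,ds$ gives
\[
\|(f-f')_+v\|_{\cp_2}^2\le M^{1/\theta}\,\|f-f'\|_{L^1}^{1-1/\theta},
\]
and the same holds with $f$ and $f'$ exchanged. As $(t',x')\to(t,x)$, we have $f'\to f$ almost everywhere and $\|f'\|_{L^1}=t'\to t=\|f\|_{L^1}$. So $\|f-f'\|_{L^1}\to0$ by Scheff\'e's lemma. Hence $\ci v$ is continuous in $L^2(\Omega)$ on $[0,\infty)\times\Heis$.

\smallskip
\noindent\textit{Step 3: Existence.}
By Steps 1 and 2, $\ci$ is a linear operator on $\cx$ of norm at most $\frac12$. The field $u=\sum_{k\ge0}\ci^kJ$, extended by $u(0,\cdot)=u_0$, is therefore an It\^o solution. It satisfies $\|u\|_\cx\le2\|u_0\|_\infty$, which is \eqref{eq:upper}.

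\smallskip
\noindent\textit{Step 4: Uniqueness.}
For any Skorohod solution $\tilde u$, relation \eqref{eq:shift} gives $\pi_0\tilde u=J$ and $\pi_{k+1}\tilde u=\ci\pi_k\tilde u$. By induction $\pi_k\tilde u=\ci^kJ$ for every $k$, so $\tilde u(t,x)=u(t,x)$ almost surely.
\end{proof}

\subsection{The necessary condition}
The obstruction at both ends of the interval is already present in the first chaos.

\begin{theorem}\label{thm:necessary}
Let $W$ be the stationary noise with any $\alpha>0$. Let $u_0$ be bounded and not almost everywhere zero. If \eqref{eq:pam} has a Skorohod solution, then $\frac n2<\alpha<\frac{n+1}2$.
\end{theorem}

\begin{proof}
Since $P_tu_0\to u_0$ as distributions when $t\to0$, we can fix $t>0$ and $x$ with $a:=J(t,x)\ne0$. A solution has mean $J$, so $f_{t,x}J\in\mathcal H$. Put $\varphi_s=p_s(x,\cdot)J(t-s,\cdot)$ for $0<s<t$. By \eqref{eq:norm},
\begin{equation}\label{eq:first}
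\int_0^t\!\!\int_0^\infty r^{2\alpha-1}\langle\varphi_s,P_r\varphi_s\rangle\,dr\,ds<\infty ,
\end{equation}
and the integrand is nonnegative. Now
\[
\langle\varphi_s,P_r\varphi_s\rangle=\iint p_s(x,y)\,p_r(y,z)\,p_s(x,z)\,J(t-s,y)J(t-s,z)\,dy\,dz .
\]
If both factors $J$ are replaced by $a$, this becomes $a^2p_{r+2s}(e)=a^2p_1(e)(r+2s)^{-(n+1)}$. Since $p_r\le Cr^{-(n+1)}$, the error made is at most
\[
C\,r^{-(n+1)}\,\|u_0\|_\infty\,\E\big|J(t-s,xB_s)-a\big| .
\]
The expectation tends to $0$ with $s$, because $J$ is bounded and continuous at $(t,x)$. Hence there is $s_0\in(0,t)$ such that $\langle\varphi_s,P_r\varphi_s\rangle\ge c\,a^2r^{-(n+1)}$ whenever $s\le s_0$ and $r\ge s$. So \eqref{eq:first} implies
\[
\int_0^{s_0}\!\!\int_s^\infty r^{H-1}\,dr\,ds<\infty .
\]
The inner integral forces $H<0$, and the outer one then forces $H>-1$.
\end{proof}

\subsection{Moment estimates}
The upper bounds have already been obtained. The lower bound needs only the isometry \eqref{eq:isometry}.

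\begin{theorem}\label{thm:moments}
Let $u$ be the solution given by Theorem \ref{thm:main}, and let $t\ge0$, $x\in\Heis$.
\begin{enumerate}[wide, labelindent=0pt, label=\textnormal{(\roman*)}]
\setlength\itemsep{.05in}
\item If $\frac n2<\alpha<\frac{n+1}2$, then $\bE[u(t,x)^2]\le4\|u_0\|_\infty^2\exp(Ct)$. If in addition $u_0\ge\kappa>0$, then $\bE[u(t,x)^2]\ge\frac12\kappa^2\exp(ct)$.
\item If $\frac{n+1}2<\alpha<\frac n2+1$, then
\[
\bE\big[u(t,x)^2\big]\le C\|u_0\|_\infty^2\exp\big(Ct|x|^{2H}+Ct^\rho\big),
\qquad\rho=\frac{2\alpha-n}{2-(2\alpha-n)}>1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Both upper bounds follow from \eqref{eq:upper} and \eqref{eq:growth}. For the lower bound, which is clear at $t=0$, set $u_k=\ci^kJ=\pi_ku$ and $F_k(t,y,y')=\bE[u_k(t,y)u_k(t,y')]$. Then $\bE[u(t,x)^2]\ge F_k(t,x,x)$ for every $k$. Moreover $F_0\ge\kappa^2$ and, by \eqref{eq:isometry},
\begin{equation}\label{eq:recursion}
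F_{k+1}(t,y,y')=\int_0^t\!\!\iint p_r(y,z)\,p_r(y',z')\,G_{2\alpha}(z,z')\,F_k(t-r,z,z')\,dz\,dz'\,dr .
\end{equation}
In particular every $F_k$ is nonnegative.

Let $D$ be the ball of center $x$ and radius $R$. For $y,z\in D$ and $R^2\le r\le2R^2$, \eqref{eq:heat} gives $p_r(y,z)\ge cR^{-(2n+2)}$. Integrating this bound in $z$, and separately in $r$, we find
\[
\int_Dp_r(y,z)\,dz\ge c,\qquad G_{2\alpha}(y,z)\ge cR^{2H}.
\]
Let $m_k$ be the infimum of $F_k(t,y,y')$ over $t>2kR^2$ and $y,y'\in D$. Keeping only $R^2\le r\le2R^2$ and $z,z'\in D$ in \eqref{eq:recursion}, we obtain
\[
m_{k+1}\ge c_0R^{2+2H}m_k,
\]
where $c_0>0$ depends on neither $R$ nor $x$. As $H>-1$, we can fix $R$ so that $c_0R^{2+2H}=2$. Then $m_k\ge2^k\kappa^2$. Choosing $k=\lceil t/(2R^2)\rceil-1$ yields $\bE[u(t,x)^2]\ge\frac12\kappa^2\,2^{t/(2R^2)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCK}
F. Baudoin, H. Chen, L. Chen and S. Kj{\ae}rsgaard, \emph{Intermittency for the parabolic Anderson model on spaces with sub-Gaussian heat kernel estimates}, arXiv:2610.20421 (2026).

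\bibitem{BCO}
F. Baudoin, H. Chen and C. Ouyang, \emph{Moment estimates for the stochastic heat equation on Cartan-Hadamard manifolds}, J. Math. Anal. Appl. \textbf{552} (2025); arXiv:2411.09614.

\bibitem{BCHOTW}
F. Baudoin, L. Chen, C.-H. Huang, C. Ouyang, S. Tindel and J. Wang, \emph{Parabolic Anderson model in bounded domains of recurrent metric measure spaces}, Trans. Amer. Math. Soc. \textbf{379} (2026).

\bibitem{BOTW}
F. Baudoin, C. Ouyang, S. Tindel and J. Wang, \emph{Parabolic Anderson model on Heisenberg groups: the It\^o setting}, J. Funct. Anal. \textbf{285} (2023), Paper No. 109920; arXiv:2206.14139.

\bibitem{Da}
R. C. Dalang, \emph{Extending martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s}, Electron. J. Probab. \textbf{4} (1999), no. 6, 1--29.

\bibitem{Fo}
G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. \textbf{13} (1975), 161--207.

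\bibitem{FK}
M. Foondun and D. Khoshnevisan, \emph{Intermittence and nonlinear parabolic stochastic partial differential equations}, Electron. J. Probab. \textbf{14} (2009), 548--568.

\bibitem{FLO}
M. Foondun, W. Liu and M. Omaba, \emph{Moment bounds for a class of fractional stochastic heat equations}, Ann. Probab. \textbf{45} (2017), 2131--2153; arXiv:1409.5687.

\bibitem{HHNT}
Y. Hu, J. Huang, D. Nualart and S. Tindel, \emph{Stochastic heat equations with general multiplicative Gaussian noises: H\"older continuity and intermittency}, Electron. J. Probab. \textbf{20} (2015), no. 55.

\bibitem{HN}
Y. Hu and D. Nualart, \emph{Stochastic heat equation driven by fractional noise and local time}, Probab. Theory Related Fields \textbf{143} (2009), 285--328.

\bibitem{Nu}
D. Nualart, \emph{The Malliavin calculus and related topics}, 2nd ed., Springer, 2006.

\bibitem{PT}
S. Peszat and S. Tindel, \emph{Stochastic heat and wave equations on a Lie group}, Stoch. Anal. Appl. \textbf{28} (2010), 662--695.

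\bibitem{Ti}
S. Tindel, \emph{Singular parabolic Anderson models: from flat space to geometric contexts}, arXiv:2611.11431 (2026).

\bibitem{VSC}
N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge University Press, 1992.

\bibitem{Wa}
J. B. Walsh, \emph{An introduction to stochastic partial differential equations}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV, Lecture Notes in Math. \textbf{1180}, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
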